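\documentclass[11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\LOCAL{$\mathcal{LOCAL}$\xspace}
\def\GOSSIP{$\mathcal{GOSSIP}$\xspace}
\def\NeighborExchange{\textsc{NeighborExchange}\xspace}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Gossip Along Shortest-Path Forests:\\ A Simple Simulation of Local Computation with Additive Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the \LOCAL model a node talks to all of its neighbors at once, while in the \GOSSIP model it places one call per round. Censor-Hillel, Haeupler, Kelner and Maymounkov showed that this restriction costs very little: $T$ rounds of the first model can be carried out in $O(T+\polylog n)$ rounds of the second. Haeupler later gave a short proof of the bound $O(T\log n+\log^2 n)$, but removing the factor $\log n$ has still required a distributed construction of a nearly-additive spanner all of whose subgraphs are sparse.

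We give a short, self-contained proof of the full theorem that needs no such spanner. The nodes sample polylogarithmically many sets and call only along shortest paths to these sets. A counting argument shows that these paths suffice, and a sorting rule lets all of them be used at the same time.
\end{abstract}

\maketitle

\section{Introduction}

Distributed graph algorithms are usually designed for the \LOCAL model~\cite{Peleg}, in which every edge of the network carries a message in every round. The \GOSSIP model allows each node to start only one conversation per round. A node must then decide whom to call, and it must do so without knowing which of its edges are bottlenecks.

Censor-Hillel, Haeupler, Kelner and Maymounkov~\cite{CHKM} proved that the two models nevertheless have nearly the same power. Any $T$-round \LOCAL algorithm on $n$ nodes can be simulated in $O(T+\polylog n)$ rounds of \GOSSIP. In particular, all rumors can be spread through a network of diameter $D$ in $O(D+\polylog n)$ rounds.

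Their proof has two halves. The first solves the \NeighborExchange problem, in which every node must obtain a message from each of its neighbors, in polylogarithmic time. This half used a conductance decomposition, which Haeupler~\cite{Haeupler} replaced by a short doubling argument. The second half turns the resulting multiplicative overhead into an additive one. It invokes Pettie's linear-size spanner with constant multiplicative and polylogarithmic additive stretch~\cite{Pettie09}, and it needs two further properties of that spanner: it must be computable in polylogarithmically many \LOCAL rounds, and \emph{every subgraph} of it must have constant average degree. The arXiv version of~\cite{CHKM} leaves both to the reader, and the latter does not follow from a bound on the number of edges. The simplest earlier proof that we know of combines Haeupler's first half with this second half.

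\subsection{Our results}
We replace the second half by a direct argument, and so obtain a proof that relies on no outside result. Let $\Delta$ be the maximum degree of the network. Let $\delta$ be its \emph{hereditary density}, the least integer such that every set $S$ of nodes spans at most $\delta|S|$ edges.

\begin{theorem}\label{thm:main}
An algorithm that takes $T$ rounds in the \LOCAL model can be simulated in
\[
O\Big(\min\big\{\,T+\log^{16}n,\ \ T\log n+\log^2 n,\ \ T\delta+\delta\log n,\ \ T\Delta\,\big\}\Big)
\]
rounds of the \GOSSIP model. The first bound holds with probability at least $1-n^{-2}$. The other bounds, and the correctness of the simulation, hold with certainty.
\end{theorem}

This contains all six bounds of~\cite[Theorem 1.2]{CHKM}. The three not displayed are $T\log^3n$, $\,T2^{\log^*n}\log n+\log^4n$ and $T\log n+2^{\log^*n}\log^4n$, and each is $\Omega(T\log n+\log^2n)$ for $T\ge1$. The case $T=1$ gives the $O(\log^3 n)$ bound for \NeighborExchange in~\cite[Theorem 1.1]{CHKM}.

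Our contribution is the proof of the first bound, in Section~\ref{sec:forests}. The second and third bounds are due to~\cite{Haeupler} and~\cite{CHKM} respectively. We include their short proofs in Sections~\ref{sec:exchange} and~\ref{sec:sparse}.

\subsection{Our Techniques}
The spanner in~\cite{CHKM} must be sparse everywhere because each of its edges is called once every $O(1)$ rounds. A message does not need that much. It is enough that the edges of its path are called in the right order, and a long wait at the start of a path is harmless if the path is longer still.

We therefore let each node use $m=\polylog n$ edges, namely the first edge of a shortest path to each of $m$ sets of nodes. These edges form $m$ forests. By sorting its distances to the sets, a node can time its calls so that messages move at constant speed in all forests together, losing only $O(m)$ rounds at each change of forest or direction.

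To choose the sets, we repeatedly sample the pairs of nearby nodes that are not yet well served, at each of the rates $1/2,1/4,1/8,\dots$. A sparse sample cuts the graph into cells. At one of $O(\log\log n)$ distance scales, many pairs want to move between the same two cells. A denser sample is then likely enough to pick one of these pairs and nothing else near it. In that case the forest of the denser sample contains a bridge between the two cells, which all of these pairs can use. Together, the two ideas give the following.

\begin{theorem}\label{thm:schedule}
For some $R=O(\log^{10}n)$, the nodes can compute in $O(\log^{16}n)$ rounds of the \GOSSIP model a schedule of calls that lasts $O(R)$ rounds and that, with probability at least $1-n^{-2}$, lets every node hear from all nodes within distance $R$.
\end{theorem}

\subsection{Related Work}
Calling uniformly random neighbors spreads a rumor in $O(\phi^{-1}\log n)$ rounds on a graph of conductance $\phi$~\cite{Giakkoupis}. The algorithms of~\cite{CHKM,Haeupler}, like ours, avoid the dependence on $\phi$ with the help of large messages. For recent progress with small messages see~\cite{DMP}.

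We keep the outer frame of~\cite{CHKM}: simulation is reduced to collecting neighborhoods, and a slow simulator is used once to set up a fast one. The new part also borrows ideas. Joining nearby sampled centers over $O(\log\log n)$ geometric scales is the principle behind the spanners of Elkin and Peleg~\cite{EP}, Thorup and Zwick~\cite{TZ} and Pettie~\cite{Pettie09}, and a Fibonacci recurrence governs the sampling rates in~\cite{Pettie10}. Distances to random sets of all densities go back to Bourgain~\cite{Bourgain}. Serving a fraction of the pairs and repeating is the usual set cover argument. The principle that congestion should be added to path length, rather than multiplied by it, is due to Leighton, Maggs and Rao~\cite{LMR}. Our timing rule, distance plus position in a sorted list, adapts the pipelining of breadth-first searches by Lenzen and Peleg~\cite{LP}.

\section{Preliminaries and Definitions}

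\subsection{The Models}
The network is a connected undirected graph $G=(V,E)$ on $n\ge2$ nodes, with distance function $d$. Each node knows its own unique identifier and those of its neighbors. It also knows a common integer $L=O(\log n)$ with $2^L>n^2$; the algorithms of~\cite{CHKM} take parameters of the same kind. Rounds are synchronous, and message size and local computation are unrestricted.

In a \GOSSIP round each node may call one neighbor, and the two ends of each call exchange what they knew at the start of the round. During a sequence of rounds, $z$ \emph{hears from} $x$ if the edges of some walk from $x$ to $z$ are called, from either end, in strictly increasing rounds. Every node hears from itself.

\subsection{Simulation}\label{sec:sim}
The \emph{record} of a node consists of its identifier, list of neighbors, input and random bits. The state of $v$ after $T$ rounds of a \LOCAL algorithm is a function of the records within distance $T$ of $v$. From the neighbor lists, $v$ can tell up to which radius its collection of records is complete. It simulates that many rounds, and gives its output as soon as the simulated algorithm does. Nodes keep forwarding records afterwards, and we count rounds until the last output.

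It therefore suffices to bound the time until every node has heard from all nodes within distance $T$. The nodes need not know $T$, and their outputs are never wrong.

\section{Solving \NeighborExchange in $O(\log^2 n)$ Rounds}\label{sec:exchange}

The algorithm and the argument in this section are Haeupler's~\cite{Haeupler}. Each node $v$ has links $c_1(v),\dots,c_L(v)$, initially undefined. In \emph{step} $s$, every node $v$ whose link $c_s(v)$ is defined calls it. The \emph{$t$-sweep} consists of the $2t$ steps $t,\dots,1,1,\dots,t$.

\begin{quote}\small\sl
\texttt{TreeGossip:} For $t=1,\dots,L$:
\begin{itemize}
\item[1.] Run the $(t-1)$-sweep on fresh copies of the identifiers.
\item[2.] If $v$ did not hear from all of its neighbors in this sweep, it sets $c_t(v)$ to one that it missed.
\end{itemize}
\end{quote}

\begin{lemma}\label{lem:exchange}
After the $O(L^2)$ rounds of {\tt TreeGossip}, the $L$-sweep solves \NeighborExchange. Hence $T$ rounds of the \LOCAL model can be simulated in $O(TL+L^2)$ rounds.
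\end{lemma}

\begin{proof}
Let $W_t(v)$ be the set of nodes from which $v$ hears in steps $1,\dots,t$. These sets grow with $t$. Reversing time, $W_t(v)$ is also the set of nodes that hear from $v$ in steps $t,\dots,1$. So $v$ hears from $u$ in the $t$-sweep exactly when $W_t(u)\cap W_t(v)\neq\emptyset$.

We show by induction that $|W_t(v)|\ge2^t$ if $v$ misses a neighbor in the $t$-sweep. This is clear for $t=0$. For $t\ge1$, such a node also missed a neighbor in the $(t-1)$-sweep, so $w=c_t(v)$ is defined and $W_{t-1}(v)\cap W_{t-1}(w)=\emptyset$. Thus $v$ and $w$ missed each other, and both sets have size at least $2^{t-1}$. The set $W_t(v)$ contains both. Since $2^L>n$, no node misses a neighbor in the $L$-sweep.
\end{proof}

\section{Solving \NeighborExchange in Graphs of Low Hereditary Density}\label{sec:sparse}

The following is a version of the {\tt DirectExchange} algorithm of~\cite{CHKM}. An edge is \emph{free} as long as this algorithm has made no call over it.

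\begin{quote}\small\sl
\texttt{Peel:} For $s=1,2,4,\dots$, run $L$ phases of $s$ rounds each. An unfinished node that starts a phase with at most $s$ free edges claims them and becomes finished. From then on it calls over its claimed edges in cyclic order.
\end{quote}

\begin{lemma}\label{lem:sparse}
After $16\delta L$ rounds of {\tt Peel}, every edge is called in every window of $8\delta$ rounds. Hence $T$ rounds of the \LOCAL model can be simulated in $O(T\delta+\delta L)$ rounds.
\end{lemma}

\begin{proof}
At the start of a phase every free edge joins two unfinished nodes, so these nodes have at most $2\delta$ free edges on average. Once $s\ge4\delta$, each phase therefore finishes at least half of them, and $L$ phases finish them all. This happens for some $s<8\delta$, and so within $16\delta L$ rounds. By then every edge has been claimed, and no node has claimed more than $8\delta$ edges.
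\end{proof}

\section{Simulators and Shortest-Path Forests}\label{sec:forests}

A nonempty set $S\subseteq V$ defines a forest, in which the \emph{parent} of $v\notin S$ is the neighbor of smallest identifier among those closer to $S$. Following parents leads from any node $v$, in $d(v,S)$ steps, to its \emph{root} $S(v)\in S$. The empty set has no forest, and $d(v,\emptyset)=\infty$.

\begin{definition}
Let $S_1,\dots,S_m\subseteq V$. A \emph{leg} is the path from a node to its root in the forest of some $S_j$, or the reverse of such a path. A \emph{route} is a sequence of legs, each starting where the previous one ends. A leg with $\ell\ge0$ edges \emph{costs} $\ell+m$, and the cost of a route is the sum of the costs of its legs.
\end{definition}

We first show that one short schedule carries messages along all cheap routes. We then choose sets for which cheap routes exist.

\subsection{The {\tt Pipeline} Algorithm}
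Imagine that every $m$ time units each forest sends one wave toward its roots and one away from them, and that a node calls its parent whenever a wave passes. Several waves may reach a node together. We resolve this by delaying each wave by the number of waves ahead of it.

\begin{quote}\small\sl
\texttt{Pipeline($S_1,\dots,S_m,\Lambda$):} The parameter $\Lambda\ge m$ is an integer. A wave is a triple $f=(j,\sigma,t)$, where $1\le j\le m$, $\sigma=\pm1$, and $t$ is a multiple of $m$ in $(0,\Lambda]$. Its value at $v$ is
\[
f(v)=t+\sigma\cdot\min\{d(v,S_j),\Lambda\}.
\]
Each node $v$ does the following.
\begin{itemize}
\item[1.] Sort the waves by increasing value at $v$, breaking ties by the lexicographic order of the triples. Let $\rank_v(f)\ge1$ be the position of $f$.
\item[2.] For each wave $f=(j,\sigma,t)$ with $0<d(v,S_j)<\Lambda$, call the parent of $v$ in the forest of $S_j$ in round
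\[
\tau(v,f)=\Lambda+f(v)+\rank_v(f).
\]
\end{itemize}
\end{quote}

A node can compute its calls from the graph and the sets within distance $\Lambda$ of it. We use the notation $\tau(v,f)$ also when $v$ makes no call for $f$.

\begin{lemma}\label{lem:pipeline}
{\tt Pipeline} takes at most $5\Lambda$ rounds, and each node makes at most one call per round. If there is a route from $x$ to $z$ of cost at most $\Lambda$, then $z$ hears from $x$.
\end{lemma}

\begin{proof}
There are at most $2\Lambda$ waves, and their values lie in $[-\Lambda,2\Lambda]$, so $1\le\tau(v,f)\le5\Lambda$. The times have two properties:
\begin{itemize}
\item[(i)] If $f'$ precedes $f$ at $v$, then $\tau(v,f')<\tau(v,f)$.
\item[(ii)] If $v$ and $w$ are adjacent and $f(w)=f(v)+1$, then $\tau(v,f)<\tau(w,f)$.
\end{itemize}
Property (i) is immediate, and it shows that the calls of a node fall in distinct rounds. For (ii), note that no wave gains more than $1$ in value from $v$ to $w$. Every wave that precedes $f$ at $v$ therefore precedes it at $w$, and $\rank_v(f)\le\rank_w(f)$.

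We now assign a wave to each leg of the route in turn. Let $v_0,\dots,v_\ell$ be the current leg, in the forest of $S_j$, and note that $\ell<\Lambda$. Let $\theta$ be the value at $v_0$ of the previous leg's wave, with $\theta=0$ for the first leg. Take $\sigma=-1$ if the leg goes toward the root and $\sigma=1$ otherwise. Take the multiple $t$ of $m$ for which $f=(j,\sigma,t)$ has $\theta<f(v_0)\le\theta+m$. Then $f$ grows by $1$ along each edge of the leg, so $f(v_\ell)\le\theta+m+\ell$. By induction, its values on the leg are positive and at most the cost of the route up to and including this leg. One of them, the value at the root, is $t$. Hence $t\in(0,\Lambda]$, and $f$ is indeed a wave.

The edge $v_hv_{h+1}$ is called in round $\tau(v_h,f)$ if $\sigma=-1$, and in round $\tau(v_{h+1},f)$ if $\sigma=1$. By (ii), the edges of the leg are thus called in strictly increasing rounds within the interval $[\tau(v_0,f),\tau(v_\ell,f)]$. Since $f(v_0)>\theta$, property (i) shows that this interval starts after the interval of the previous leg has ended. So $z$ hears from $x$.
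\end{proof}

\subsection{The {\tt Sample} Algorithm}
Let $F_0=F_1=1,F_2=2,\dots$ be the Fibonacci numbers, and let $k$ be the least index with $F_k>L$. Then $k=O(\log L)$, and $4^k=O(L^3)$ because the cube of the golden ratio exceeds $4$. Set
\[
\eps=\frac1{30kL^2},\qquad I=\frac{8L}{\eps^2},\qquad m=2LI,\qquad r_i=4^im\quad(i\ge0),\qquad R=r_k .
\]
Thus $I=O(k^2L^5)$ and $R=O(k^2L^9)$. A \emph{rate} is one of the numbers $2^{-1},\dots,2^{-L}$.

A \emph{request} is an ordered pair $(x,z)$ with $1\le d(x,z)\le R$, and $x$ is its \emph{source}. Its \emph{$i$-th stop} is the node at distance $\min\{r_i,d(x,z)\}$ from $x$ on the lexicographically first shortest path from $x$ to $z$. The request is \emph{served} if, for some $i<k$, the sets chosen so far give a route of cost at most $136r_i$ from $x$ to the $i$-th stop. Costs always refer to the final number $m$ of sets, so a served request stays served.

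\begin{lemma}\label{lem:concat}
If all requests are served, then for every request $(x,z)$ there is a route from $x$ to $z$ of cost at most $136(d(x,z)+R)\le272R$.
\end{lemma}

\begin{proof}
Use induction on $d(x,z)$. For some $i<k$ we reach the $i$-th stop $y$ at cost at most $136r_i\le136R$. If $y=z$ we are done. Otherwise $(y,z)$ is a request with $d(y,z)=d(x,z)-r_i$, and we append its route.
\end{proof}

\begin{quote}\small\sl
\texttt{Sample:} Start with an empty list of sets, and repeat $I$ times:
\begin{itemize}
\item[1.] Let $P$ be the set of requests that are not yet served.
\item[2.] For each rate $p$, draw two samples from $P$, each containing every request with probability $p$. All choices are independent. Append the sets $A_p$ and $B_p$ of sources of the two samples to the list.
\end{itemize}
\end{quote}

This produces $2LI=m$ sets. The next lemma is the heart of the proof.

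\begin{lemma}\label{lem:progress}
Whatever happened in earlier iterations, an iteration of {\tt Sample} serves at least $\eps^2|P|/4$ requests of $P$ in expectation.
\end{lemma}

Let $N_i(x)$ be the number of requests in $P$ whose source is within distance $2r_i$ of $x$. For $0\le i<k$ and rates $p\le q$, say that a request in $P$ with source $x$ has \emph{type} $(i,p,q)$ if
\begin{equation}\label{eq:type}
N_i(x)\le\frac1q,\qquad N_{i+2}(x)\ge\frac1{2p},\qquad N_{i+3}(x)\le\frac{4q}{p^2}.
\end{equation}
The proof of Lemma~\ref{lem:progress} consists of three claims. The first is:
\begin{itemize}
\item[(a)] Every request in $P$ has at least one type.
\end{itemize}
As there are at most $kL^2$ types, some type $(i,p,q)$ is shared by a set $Q$ of at least $30\eps|P|$ requests. Fix this type, and write $r=r_i$, $A=A_p$ and $B=B_q$. The three counts in~\eqref{eq:type} then refer to the radii $2r$, $32r$ and $128r$.

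Consider a request in $Q$ with source $x$ and $i$-th stop $y$. If $d(x,A)\le32r$, give it the \emph{label} $(A(x),A(y))$; note that then $d(y,A)\le33r$. For each label, split the requests that carry it into \emph{groups} of exactly $g=\lceil\eps/q\rceil$, leaving at most $g-1<\eps/q$ of them over. Do this by a fixed rule, so that the groups depend only on $A$. The other two claims are:
\begin{itemize}
\item[(b)] The expected number of requests in groups is at least $5\eps|P|$.
\item[(c)] Given $A$, each group has all of its members served with probability at least $\eps/16$.
\end{itemize}
Together they show that at least $5\eps^2|P|/16$ requests are served in expectation, which proves the lemma.

\begin{proof}[Proof of Claim {\rm(a)}]
Write $N_i=N_i(x)$, so that $1\le N_0\le N_1\le\dots<2^L$. We first find an $i<k$ with
\begin{equation}\label{eq:growth}
N_iN_{i+3}\le2N_{i+2}^2 .
\end{equation}
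Put $h_i=1+\log_2(N_{i+1}/N_i)$, so that $1\le h_i<L+1$. The failure of~\eqref{eq:growth} says exactly that $h_{i+2}>h_{i+1}+h_i$. If it failed for all $i<k$, we would get $h_k\ge F_k\ge L+1$, a contradiction.

Now let $1/q$ and $1/p$ be the least powers of two that exceed $N_i$ and $N_{i+2}$ respectively. Then $p\le q$ are rates, and the first two conditions in~\eqref{eq:type} hold. The third follows from~\eqref{eq:growth}, since $N_{i+2}<1/p$ and $N_i\ge1/(2q)$.
\end{proof}

\begin{proof}[Proof of Claim {\rm(b)}]
By the second condition in~\eqref{eq:type}, a request in $Q$ gets a label with probability at least $1-(1-p)^{1/(2p)}\ge1-e^{-1/2}>1/3$. So at least $10\eps|P|$ requests are labeled in expectation.

Next we count the distinct labels. Call an ordered pair of requests in $P$, with sources $a$ and $b$, \emph{eligible} if $d(a,b)\le66r$ and $a$ is within distance $32r$ of the source $x$ of some request in $Q$. Eligibility does not depend on the samples. Every label is the pair of sources of an eligible pair whose members, possibly equal, both lie in the sample that defines $A$.

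Fix the first member of an eligible pair, together with one such $x$. The source of the second member is within distance $98r\le128r$ of $x$. By the third condition in~\eqref{eq:type}, there are at most $4q/p^2$ choices for the second member. Both members are sampled with probability $p^2$ if they differ, and with probability $p$ if they are equal. The expected number of distinct labels is therefore at most $(4q+p)|P|\le5q|P|$.

Each label leaves fewer than $\eps/q$ requests over. In expectation, then, at most $5\eps|P|$ labeled requests are left over, and at least $5\eps|P|$ are in groups.
\end{proof}

\begin{proof}[Proof of Claim {\rm(c)}]
Fix a group with label $(a,b)$. Say that a member with source $x'$ \emph{wins} if the sample that defines $B$ contains it, but contains no other member of the group and no other request with source within distance $2r$ of $x'$. Since $1/q$ is an integer we have $g\le1/q$, so by the first condition in~\eqref{eq:type} at most $2/q$ requests are excluded. As $q\le1/2$, each member wins with probability at least $q(1-q)^{2/q}\ge q/16$. Two members cannot both win, so there is a winner with probability at least $gq/16\ge\eps/16$.

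Suppose that there is a winner, with source $x'$ and $i$-th stop $y'$. Then $d(x',y')\le r$, while every other node of $B$ is more than $2r$ from $x'$, and hence more than $r$ from $y'$. So $B(y')=x'$. Any member of the group, with source $x$ and $i$-th stop $y$, now has the route
\[
x\ \xrightarrow{\ A\ }\ a\ \xrightarrow{\ A\ }\ x'\ \xrightarrow{\ B\ }\ y'\ \xrightarrow{\ A\ }\ b\ \xrightarrow{\ A\ }\ y ,
\]
where each arrow is a leg in the forest of the indicated set. Since $m\le r$, its cost is at most $32r+32r+r+33r+33r+5m\le136r$.
\end{proof}

\subsection{The Simulator}

\begin{proof}[Proof of Theorem~\ref{thm:schedule}]
Run {\tt Sample}, and let the schedule be {\tt Pipeline} on the resulting sets with $\Lambda=272R$. By Lemma~\ref{lem:progress}, the expected number of requests that remain unserved is at most
\[
n^2(1-\eps^2/4)^I\le n^2e^{-2L}\le n^{-2}.
\]
So all requests are served with probability at least $1-n^{-2}$. In that case Lemmas~\ref{lem:concat} and~\ref{lem:pipeline} show that the schedule has the required property.

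It remains to bound the time of the computation. Each node tests and samples the requests of which it is the source. A route of cost at most $136R$ stays within distance $136R$ of its start, and each parent that it uses is determined by the graph and the sets within a further distance $136R$. An iteration of {\tt Sample} thus takes $O(R)$ rounds in the \LOCAL model, as does computing the calls of {\tt Pipeline}. By Lemma~\ref{lem:exchange}, the total number of \GOSSIP rounds is $O(IRL)=O(k^4L^{15})=O(\log^{16}n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the schedule of Theorem~\ref{thm:schedule} once and run it repeatedly. If it has the stated property, then after $\lceil T/R\rceil$ runs, which take $O(T+R)$ rounds, every node has heard from all nodes within distance $T$. By Section~\ref{sec:sim} this gives the first bound. Lemmas~\ref{lem:exchange} and~\ref{lem:sparse} give the second and third, and calling all neighbors in cyclic order gives the fourth. Giving each of the four protocols every fourth round yields the minimum.
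\end{proof}

\section{Discussion}

Randomness is used only to choose the sets, and it can be removed by appeal to an outside result. Rozho\v{n} and Ghaffari~\cite[Theorem 1.1]{RG} prove the following for networks with $O(\log n)$-bit identifiers. If solutions to a problem can be checked deterministically in $\polylog n$ \LOCAL rounds, and found in $\polylog n$ rounds with probability $1-1/n$, then they can be found deterministically in $\polylog n$ rounds. Choosing $m$ sets that serve all requests is such a problem, since each source can check its requests in $O(R)$ rounds. With such identifiers there is therefore a deterministic simulation in $O(T+\polylog n)$ rounds. Haeupler~\cite{Haeupler} noted the corresponding bound for rumor spreading, conditional on a deterministic version of Pettie's construction.

We have made no attempt to lower the exponent $16$; the corresponding exponent in~\cite{CHKM} is unspecified. Much of ours comes from analyzing only one of the $kL^2$ types in each iteration. It would be interesting to know how small the additive term can be when the factor in front of $T$ is constant.

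\end{document}
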